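\documentclass[10pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\Pp{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Oo{\mathcal O}
\newcommand\one{\mathbf 1}
\newcommand\RV{\mathrm{RV}}
\newcommand\dto{\overset{d}{\longrightarrow}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\nor}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A short proof of the central limit theorem for volatility estimation\\ in multi-dimensional SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
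We give a short proof of Bossert's central limit theorem for the volatility estimator of a linear second-order SPDE on the unit cube. One bound on the Dirichlet heat kernel shows that the rescaled temporal increments have almost the covariance of independent fractional Gaussian noises, and Lyapunov's theorem then applies. The proof needs neither Riemann sums nor mixing theory, works under weaker assumptions, and also covers the least squares and damping estimators. It exhibits a bias term which is missing from the original statement and cannot always be omitted. We prove the theorem with this term on the whole parameter range, and hence the original statement in every case in which it is true.
\end{abstract}

\noindent\textbf{Keywords:} Central limit theorem, Heat kernel, Realized volatility, Multi-dimensional SPDEs\\
\textbf{MSC Classification:} 62F12, 60F05, 60H15

\section{Introduction}\label{sec1}
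Sums of squared temporal increments, known as realized volatilities, are a basic tool for calibrating stochastic partial differential equations (SPDEs) to discrete data. On an interval, their central limit theory with a growing number of spatial points is due to \cite{BT}, and \cite{BB} built a log-linear regression on it. Related results for finitely many points are in \cite{CH} and \cite{Chong}.

The square was studied by \cite{TKU}, who obtained rates of convergence for estimators based on realized volatilities. Their later work, for instance \cite{TKU26}, uses increments in both time and space. For the cube in any dimension $d\geq2$, Bossert \cite[Prop.~3]{B} gave a central limit theorem (CLT) for a volatility estimator, together with companions for a least squares estimator and for an estimator of the damping parameter \cite[Props.~4 and 5]{B}. His proof is the only one we know. It approximates oscillating series over $\N^d$ by integrals, computes covariances of squared increments for each pair of Fourier modes, and verifies a mixing-type condition.

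We avoid these three steps. Writing $\lambda^{-\alpha}$ as a gamma integral turns the covariance of the solution into an integral of the heat kernel, which factorizes over the coordinates. As a result, the variogram differs from that of a fractional Brownian motion by a Lipschitz function, and this is enough for the CLT.

The tools are known. Subtracting the free heat kernel in a gamma integral goes back to the theory of spectral zeta functions \cite{MP}; such functions enter the study of power variations of SPDEs in \cite{CD}. Comparisons of the stochastic heat equation with fractional Brownian motion appear in \cite{LN} and \cite{Chong}. The coupling with a stationary solution is taken from \cite{BT}. Diagonalizing a Gaussian quadratic form and bounding its eigenvalues by row sums is the method of \cite{V} and \cite[Prop.~3.1]{HT}. The authors of \cite{HT} already point out that it can replace mixing theory in dimension one. That method still needs covariance estimates, which make up most of the proof in \cite{B}. Our contribution is to derive all of them from one elementary bound, and to treat the initial condition with second moments only.

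The statement in \cite{B} needs a correction. The argument given there concerns a centred triangular array, and the bias of the estimator is not always negligible at the rate of the CLT. For $d=2$, the remainder in the mean was already named in \cite{TKU} as an obstacle to asymptotic normality. We compute its leading term and determine exactly when it can be dropped.

The model is
\begin{align}\label{spde}
\diff X_t(y)=A_\vartheta X_t(y)\diff t+\sigma\diff B_t(y),\qquad X_0=\xi,\qquad
A_\vartheta=\eta\sum_{l=1}^d\frac{\partial^2}{\partial y_l^2}+\sum_{l=1}^d\nu_l\frac{\partial}{\partial y_l}+\vartheta_0,
\end{align}
for $(t,y)\in[0,1]\times[0,1]^d$, with zero boundary values. Here $d\geq2$, $\eta,\sigma>0$, $\nu\in\R^d$, $\vartheta_0\in\R$, and $\xi$ is independent of the noise $B$. We set $\kappa:=\nu/\eta$, $\sigma_0^2:=\sigma^2/\eta^{d/2}$ and $\mu:=|\nu|^2/(4\eta)-\vartheta_0$, where $|\cdot|$ is the Euclidean norm. The stochastic heat equation is the case $\nu=0$, $\vartheta_0=0$, in which $\mu=0$. Further notation is collected at the start of Section~\ref{sec5}.

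\section{Probabilistic structure and observation scheme}\label{sec2}
For $k\in\N^d$ let
\begin{align*}
\phi_k(y):=2^{d/2}\prod_{l=1}^d\sin(\pi k_ly_l),\qquad e_k(y):=e^{-\kappa\cdot y/2}\phi_k(y),\qquad \lambda_k:=\mu+\pi^2\eta|k|^2.
\end{align*}
Then $A_\vartheta e_k=-\lambda_ke_k$, and $(e_k)$ is an orthonormal basis of $L^2([0,1]^d,e^{\kappa\cdot y}\diff y)$. The noise is $B_t=\sum_k\lambda_k^{-\alpha/2}W_t^ke_k$ with independent Brownian motions $W^k$, which presupposes that all $\lambda_k$ are positive. The damping parameter is
\begin{align*}
\alpha=d/2-1+\alpha',\qquad\alpha'\in(0,1),
\end{align*}
so that $\alpha>0$ and $\sum_k\lambda_k^{-1-\alpha}<\infty$. With $\xi_k$ denoting the coefficients of $\xi$, the mild solution of \eqref{spde} is
\begin{align}\label{series}
X_t(y)=\sum_{k}\Big(e^{-\lambda_kt}\xi_k+\sigma\lambda_k^{-\alpha/2}\int_0^te^{-\lambda_k(t-s)}\diff W_s^k\Big)e_k(y).
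\end{align}

\begin{assump}[Observation scheme]\label{A1}
Fix $\delta\in(0,1/2)$. The data are $X_{i/n}(y_j)$ for $0\leq i\leq n$ and $1\leq j\leq m$, where $m$ and the points $y_j\in[\delta,1-\delta]^d$ may depend on $n$. We require that $m^3=o(n^{1-\alpha'})$ and that $|y_j-y_{j'}|\geq c/m$ for $j\neq j'$, with a fixed $c>0$.
\end{assump}

This is implied by \cite[Assumption 1]{B}. There $m=\Oo(n^\rho)$ with $\rho<(1-\alpha')/(d+2)$, and the separation is imposed on the smallest non-zero coordinate difference. Our condition does not depend on $d$ and also admits bounded $m$. The second assumption is that of \cite{B}.

\begin{assump}[Regularity]\label{A2}
The $\xi_k$ are independent. Either they are centred and $\sup_k\lambda_k^{1+\alpha}\E[\xi_k^2]<\infty$, or $\sum_k\lambda_k^{1+\alpha}\E[\xi_k^2]<\infty$.
\end{assump}

We use it only through the inequality
\begin{align}\label{reg}
\E\Big[\Big(\sum_kx_k\xi_k\Big)^2\Big]\leq C\sum_kx_k^2\lambda_k^{-1-\alpha}\qquad\text{for real }x_k,
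\end{align}
which follows from orthogonality in the first case and from the Cauchy--Schwarz inequality in the second. In particular, \eqref{series} converges in $L^2(\Pp)$ at every point $(t,y)$.

Let $\tilde X$ be given by \eqref{series} with the same $W^k$, but with initial coefficients $\tilde\xi_k\sim\mathcal N(0,\sigma^2/(2\lambda_k^{1+\alpha}))$ that are independent of each other and of everything else. They satisfy \eqref{reg} as well. The field $\tilde X$ is centred Gaussian, and its modes are independent stationary Ornstein--Uhlenbeck processes with covariance $\sigma^2e^{-\lambda_k|t-s|}/(2\lambda_k^{1+\alpha})$.

\section{Volatility estimation}\label{sec3}
In this section the parameters of $A_\vartheta$ and $\alpha$ are known. Write $\Delta_iX:=X_{i/n}-X_{(i-1)/n}$ and $\RV_n(y):=\sum_{i=1}^n(\Delta_iX)^2(y)$. The estimator of \cite{B} is
\begin{align*}
\hat\sigma^2:=\frac{1}{Kmn^{1-\alpha'}}\sum_{j=1}^me^{\kappa\cdot y_j}\RV_n(y_j),\qquad K:=\frac{\Gamma(1-\alpha')}{(4\pi\eta)^{d/2}\alpha'\Gamma(d/2)}.
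\end{align*}
Its behaviour is governed by the normalized variogram of $\tilde X$,
\begin{align}\label{gamma}
\gamma(t;y,z):=\frac1K\sum_k\frac{1-e^{-\lambda_k|t|}}{\lambda_k^{1+\alpha}}\phi_k(y)\phi_k(z),\qquad t\in\R.
\end{align}
To describe it, we introduce the heat kernel $p$, the diagonal $q$ of the free heat kernel, and a coefficient $b$:
\begin{align*}
p_s(y,z):=\sum_ke^{-\lambda_ks}\phi_k(y)\phi_k(z),\qquad q_s:=(4\pi\eta s)^{-d/2},\qquad
b(y):=\int_0^\infty\frac{s^{\alpha-1}\big(p_s(y,y)-q_s\big)}{K\Gamma(\alpha)}\diff s.
\end{align*}
Put $h(y,z):=|y-z|$ for $y\neq z$, and $h(y,y):=1$.

\begin{prop}\label{P1}
Uniformly in $y,z\in[\delta,1-\delta]^d$, the following holds.
\begin{itemize}
\item[(i)] The function $t\mapsto\gamma(t;y,z)-\one_{\{y=z\}}|t|^{\alpha'}$ is Lipschitz on $\R$ with constant $Ch(y,z)^{-2}$.
\item[(ii)] We have $|b(y)|\leq C$ and $\gamma(t;y,y)=t^{\alpha'}+b(y)t+\Oo(t^{1+\alpha'})$ for $t>0$.
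\end{itemize}
\end{prop}

The term $|t|^{\alpha'}$ is the variogram of a fractional Brownian motion with Hurst index $\alpha'/2$. Its unit increments have the autocorrelation
\begin{align*}
r_\ell:=\tfrac12\big(|\ell+1|^{\alpha'}-2|\ell|^{\alpha'}+|\ell-1|^{\alpha'}\big),\qquad\ell\in\Z,
\end{align*}
which is $\Oo(|\ell|^{\alpha'-2})$ and therefore absolutely summable. The variance constant of \cite{B} is
\begin{align*}
\Upsilon_{\alpha'}:=2\sum_{\ell\in\Z}r_\ell^2=2+\sum_{\ell=0}^\infty\big(2(\ell+1)^{\alpha'}-\ell^{\alpha'}-(\ell+2)^{\alpha'}\big)^2.
\end{align*}
The linear term in (ii) produces the bias. With $\bar b_n:=m^{-1}\sum_jb(y_j)$, the main result reads as follows.

\begin{prop}\label{P2}
Under Assumptions \ref{A1} and \ref{A2}, as $n\to\infty$,
\begin{align*}
\sqrt{nm}\,\Big(\hat\sigma^2-\sigma^2\big(1+\bar b_nn^{\alpha'-1}\big)\Big)\dto\mathcal N(0,\Upsilon_{\alpha'}\sigma^4).
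\end{align*}
The same limit holds for $\sqrt{nm}\,(\hat\sigma^2-\E[\hat\sigma^2])$.
\end{prop}

The assertion of \cite[Prop.~3]{B} is
\begin{align}\label{printed}
\sqrt{nm}\,(\hat\sigma^2-\sigma^2)\dto\mathcal N(0,\Upsilon_{\alpha'}\sigma^4).
\end{align}

\begin{cor}\label{C1}
Under Assumptions \ref{A1} and \ref{A2}, the limit \eqref{printed} holds if and only if $\sqrt m\,n^{\alpha'-1/2}\,\bar b_n\to0$. The condition
\begin{align}\label{small}
mn^{2\alpha'-1}\longrightarrow0
\end{align}
is always sufficient. If $\mu\geq0$, then $b$ is bounded above by a negative constant on $[\delta,1-\delta]^d$, and \eqref{small} is also necessary.
\end{cor}

If $\alpha'\leq(d+1)/(2d+3)$, then $(1-\alpha')/(d+2)\leq1-2\alpha'$. In this range the assumptions of \cite{B} imply \eqref{small}, and \eqref{printed} holds as stated there. For larger $\alpha'$ they admit sequences $m$ that violate \eqref{small}, and \eqref{printed} is false in general. For instance, for the stochastic heat equation with $\alpha'\geq1/2$ and $m\to\infty$, its left-hand side tends to $-\infty$ in probability.

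The correction is feasible, because $b$ depends only on parameters that are known here. By Proposition~\ref{P2}, the estimator $\hat\sigma^2/(1+\bar b_nn^{\alpha'-1})$ satisfies \eqref{printed} for every $\alpha'\in(0,1)$.

\section{Log-linear model and least squares estimation}\label{sec4}
Define
\begin{align}\label{V}
V_{n,j}:=\frac{e^{\kappa\cdot y_j}\RV_n(y_j)}{\sigma^2Kn^{1-\alpha'}},\qquad\beta_{n,j}:=1+b(y_j)n^{\alpha'-1},
\end{align}
and take $n$ so large that $|\beta_{n,j}-1|\leq1/4$ for all $j$. Let $D$ be the $m\times(d+1)$ matrix with rows $(1,y_j^\top)$. The responses $Y_j:=\log(n^{\alpha'-1}\RV_n(y_j))$ satisfy
\begin{align}\label{linear}
Y=D\Psi+(\log V_{n,j})_{j\leq m},\qquad\Psi:=\big(\log(\sigma_0^2K_0),-\kappa_1,\ldots,-\kappa_d\big)^\top.
\end{align}
Here $K_0:=\eta^{d/2}K$ depends only on $d$ and $\alpha'$. (The intercept is written with $K$ in \cite{B}, which counts the factor $\eta^{-d/2}$ twice.) The least squares estimator is $\hat\Psi:=(D^\top D)^{-1}D^\top Y$. Its asymptotic covariance in \cite{B} is defined under the following condition.

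\begin{assump}[Design]\label{A3}
The matrices $(1-2\delta)m^{-1}D^\top D$ converge to an invertible matrix $\Sigma$.
\end{assump}

\begin{prop}\label{P3}
Let $\psi_n:=(D^\top D)^{-1}D^\top(\log\beta_{n,j})_{j\leq m}$. Under Assumptions \ref{A1}, \ref{A2} and \ref{A3},
\begin{align*}
\sqrt{nm}\,(\hat\Psi-\psi_n-\Psi)\dto\mathcal N\big(0,\Upsilon_{\alpha'}(1-2\delta)\Sigma^{-1}\big).
\end{align*}
The term $\psi_n$ can be omitted if \eqref{small} holds, and for $\mu\geq0$ only then.
\end{prop}

Applying the map $x\mapsto(e^{x_0}/K_0,-x_1,\ldots,-x_d)$ to $\hat\Psi-\psi_n$, the delta method gives a CLT around $(\sigma_0^2,\kappa)$. Its covariance is $\Upsilon_{\alpha'}(1-2\delta)J\Sigma^{-1}J$ with $J=\diag(\sigma_0^2,-1,\ldots,-1)$. Under \eqref{small} this is \cite[Cor.~1]{B}.

Finally, suppose that $X$ is observed at the times $i/(2n)$. The damping estimator of \cite{B} and its bias term are
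\begin{align*}
\hat\alpha':=\frac1{m\log2}\sum_{j=1}^m\log\frac{2\RV_n(y_j)}{\RV_{2n}(y_j)},\qquad\varepsilon_n:=\frac1{m\log2}\sum_{j=1}^m\log\frac{\beta_{n,j}}{\beta_{2n,j}}.
\end{align*}

\begin{prop}\label{P4}
Let $\Lambda_{\alpha'}:=2\sum_{\ell\in\Z}r_\ell r_{\ell+1}$. Under Assumptions \ref{A1} and \ref{A2},
\begin{align*}
\sqrt{2nm}\,(\hat\alpha'-\varepsilon_n-\alpha')\dto\mathcal N\bigg(0,\frac{3\Upsilon_{\alpha'}-2^{2-\alpha'}(\Upsilon_{\alpha'}+\Lambda_{\alpha'})}{(\log2)^2}\bigg).
\end{align*}
The term $\varepsilon_n$ can be omitted if \eqref{small} holds, and for $\mu\geq0$ only then.
\end{prop}

The rates and variances in Propositions \ref{P3} and \ref{P4} agree with those of \cite[Props.~4 and 5]{B}.

\section{Proofs}\label{sec5}
The letter $C$ and the $\Oo$-symbols stand for constants that depend only on the model, the law of $\xi$, $\delta$ and $c$. For matrices, $\nor{\cdot}$ is the operator norm and $\nor{\cdot}_F$ the Frobenius norm. We write $T_n:=(r_{i-i'})_{i,i'\leq n}$ and note that, by dominated convergence,
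\begin{align}\label{toeplitz}
\frac2n\nor{T_n}_F^2=2\sum_{|\ell|<n}\Big(1-\frac{|\ell|}n\Big)r_\ell^2\longrightarrow\Upsilon_{\alpha'}.
\end{align}
The normalized stationary increments and their centred mean squares are
\begin{align*}
Z_{ij}:=\frac{n^{\alpha'/2}e^{\kappa\cdot y_j/2}}{\sigma\sqrt K}\,\Delta_i\tilde X(y_j),\qquad Z_j:=(Z_{1j},\ldots,Z_{nj})^\top,\qquad\zeta_{n,j}:=\frac{|Z_j|^2-\E[|Z_j|^2]}n.
\end{align*}

\subsection{Proofs of Section \ref{sec3}}
We first bound the heat kernel and deduce Proposition \ref{P1}. We then prove a CLT for the stationary field and remove the initial condition.

\subsubsection{Proof of Proposition \ref{P1}}
Fix $y,z\in[\delta,1-\delta]^d$, and write $h:=h(y,z)\leq\sqrt d$ and $w_s:=p_s(y,z)-\one_{\{y=z\}}q_s$.

\begin{lemma}\label{L1}
For all $s>0$ we have $|w_s|\leq Ch^{-2}s^{-d/2}(s\wedge1)$.
\end{lemma}

\begin{proof}
For $s\geq1$ the claim follows from $|p_s|\leq C\exp(-s\min_k\lambda_k)$. Let $g_s(x):=(4\pi\eta s)^{-1/2}e^{-x^2/(4\eta s)}$. Poisson summation states that $\sum_{i\in\Z}g_s(x+2i)=\frac12+\sum_{k\geq1}e^{-\pi^2\eta k^2s}\cos(\pi kx)$. Together with $2\sin u\sin v=\cos(u-v)-\cos(u+v)$, it gives the reflection formula
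\begin{align}\label{images}
p_s(y,z)=e^{-\mu s}\prod_{l=1}^d\sum_{i\in\Z}\big(g_s(y_l-z_l+2i)-g_s(y_l+z_l+2i)\big),\qquad s>0.
\end{align}
Apart from $y_l-z_l$ itself, every argument of $g_s$ here has modulus at least $\delta(1+|i|)$. Since $e^{-x}\leq1/x$, the $l$-th factor equals $(4\pi\eta s)^{-1/2}\big(e^{-(y_l-z_l)^2/(4\eta s)}+\Oo(s)\big)$. For $s\leq1$ we thus have
\begin{align*}
p_s(y,z)=q_s\big(e^{-|y-z|^2/(4\eta s)}+\Oo(s)\big).
\end{align*}
The exponential equals $1$ if $y=z$, and is at most $4\eta s/h^2$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
For $t>0$, differentiate \eqref{gamma} termwise and insert $\lambda^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty s^{\alpha-1}e^{-\lambda s}\diff s$. All series and integrals converge absolutely, and we find
\begin{align*}
\partial_t\gamma(t;y,z)=\int_0^\infty\frac{s^{\alpha-1}p_{s+t}(y,z)}{K\Gamma(\alpha)}\diff s=\one_{\{y=z\}}\alpha't^{\alpha'-1}+H(t),\qquad H(t):=\int_0^\infty\frac{s^{\alpha-1}w_{s+t}}{K\Gamma(\alpha)}\diff s.
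\end{align*}
The second equality uses the definition of $K$ and the beta integral
\begin{align*}
\int_0^\infty s^{\alpha-1}(s+t)^{-d/2}\diff s=\frac{\Gamma(\alpha)\Gamma(1-\alpha')}{\Gamma(d/2)}\,t^{\alpha'-1}.
\end{align*}
As $\gamma$ is even and continuous in $t$ and vanishes at $t=0$, it follows that $\gamma(t;y,z)-\one_{\{y=z\}}|t|^{\alpha'}=\int_0^{|t|}H(u)\diff u$. The bound of Lemma \ref{L1} is non-increasing in $s$, because $d\geq2$. Hence, for all $t\geq0$,
\begin{align*}
|H(t)|\leq Ch^{-2}\int_0^\infty s^{\alpha'-2}(s\wedge1)\diff s\leq Ch^{-2},
\end{align*}
which proves (i).

For $y=z$ we have $H(0)=b(y)$, so $b$ is bounded. Shift the variable in $H(t)$ by $t$, use $|w_s|\leq Cs^{1-d/2}$, and substitute $s=tu$. This gives
\begin{align*}
|H(t)-H(0)|\leq Ct^{\alpha'}\int_0^\infty\big|\one_{\{u>1\}}(u-1)^{\alpha-1}-u^{\alpha-1}\big|\,u^{1-d/2}\diff u.
\end{align*}
The integrand is $u^{\alpha'-1}$ on $(0,1)$, is integrable near $1$, and is $\Oo(u^{\alpha'-2})$ at infinity. The integral is therefore finite, and (ii) follows.
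\end{proof}

\subsubsection{Proofs of Proposition \ref{P2} and Corollary \ref{C1}}
Proposition \ref{P2} needs the next lemma only for $M_j=I$. The general case serves for Section \ref{sec4}.

\begin{lemma}\label{L2}
Under Assumption \ref{A1} we have $\E[\zeta_{n,j}^2]\leq C/n$. Moreover, let $M_1,\ldots,M_m$ be symmetric $n\times n$ matrices with operator norms bounded uniformly in $j$ and $n$, such that $\frac2{nm}\sum_j\tr((M_jT_n)^2)\to v$. Then
\begin{align}\label{quadratic}
\frac1{\sqrt{nm}}\sum_{j=1}^m\big(Z_j^\top M_jZ_j-\E[Z_j^\top M_jZ_j]\big)\dto\mathcal N(0,v).
\end{align}
\end{lemma}

\begin{proof}
Let $G$ be the $nm\times nm$ covariance matrix of $(Z_1,\ldots,Z_m)$, and let $G_0:=\diag(T_n,\ldots,T_n)$. The Ornstein--Uhlenbeck covariances give $\Cov(Z_{ij},Z_{i'j'})=c_{i-i'}(y_j,y_{j'})$, where
\begin{align*}
c_\ell(y,z):=\frac{n^{\alpha'}}2\Big(\gamma\big(\tfrac{\ell+1}n;y,z\big)-2\gamma\big(\tfrac\ell n;y,z\big)+\gamma\big(\tfrac{\ell-1}n;y,z\big)\Big).
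\end{align*}
By Proposition \ref{P1}(i), $c_0(y,y)\leq C$, and every entry of $G-G_0$ has modulus at most $Cm^2n^{\alpha'-1}$.

For $a\in(0,1)$, half the second difference of $\ell\mapsto1-a^{|\ell|}$ equals $1-a$ at $\ell=0$ and $-\frac12(1-a)^2a^{|\ell|-1}$ elsewhere. The moduli of these numbers sum to $2(1-a)$. We apply this to each term of \eqref{gamma}, with $a_k:=e^{-\lambda_k/n}$, and obtain
\begin{align*}
\sum_{\ell\in\Z}|c_\ell(y,z)|\leq\frac{n^{\alpha'}}K\sum_k\frac{1-a_k}{\lambda_k^{1+\alpha}}\,2|\phi_k(y)\phi_k(z)|\leq c_0(y,y)+c_0(z,z)\leq C.
\end{align*}
In particular, $\E[\zeta_{n,j}^2]=2n^{-2}\sum_{i,i'}c_{i-i'}(y_j,y_j)^2\leq C/n$. Also, the absolute row sums of the symmetric matrices $G$ and $G_0$ are at most $Cm$. A sum of squares is at most the largest modulus times the sum of the moduli, so Assumption \ref{A1} yields
\begin{align}\label{norms}
\nor G\leq Cm=o(\sqrt{nm}),\qquad\nor{G-G_0}_F^2\leq Cm^2n^{\alpha'-1}\cdot nm^2=o(nm).
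\end{align}

Let $M:=\diag(M_1,\ldots,M_m)$, and let $\tau_1,\ldots,\tau_{nm}$ be the eigenvalues of $(nm)^{-1/2}G^{1/2}MG^{1/2}$. The left-hand side of \eqref{quadratic} has the law of $\sum_i\tau_i(N_i^2-1)$ with independent standard normal $N_i$. Its variance is $2\sum_i\tau_i^2=\frac2{nm}\tr((MG)^2)$. This tends to $v$, since \eqref{norms} and $\nor{G_0}_F^2\leq Cnm$ imply
\begin{align*}
\big|\tr((MG)^2)-\tr((MG_0)^2)\big|&=\big|\tr\big(M(G-G_0)M(G+G_0)\big)\big|\\
&\leq\nor M^2\nor{G-G_0}_F\nor{G+G_0}_F=o(nm).
\end{align*}
If $v=0$, this proves the claim. Otherwise, note that $\max_i|\tau_i|\leq\nor M\nor G/\sqrt{nm}\to0$. Hence $\sum_i\tau_i^4\to0$, and Lyapunov's theorem applies.
\end{proof}

The last lemma passes from $\tilde X$ to $X$. Recall $V_{n,j}$ and $\beta_{n,j}$ from \eqref{V}.

\begin{lemma}\label{L3}
Under Assumptions \ref{A1} and \ref{A2} we have $\max_j\E\big[|V_{n,j}-\beta_{n,j}-\zeta_{n,j}|\big]=o\big((nm)^{-1/2}\big)$.
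\end{lemma}

\begin{proof}
By Proposition \ref{P1}(ii), $\E[Z_{ij}^2]=n^{\alpha'}\gamma(1/n;y_j,y_j)=\beta_{n,j}+\Oo(1/n)$. Since $m=o(n)$, it remains to compare $V_{n,j}$ with $|Z_j|^2/n$. By \eqref{series}, $V_{n,j}=n^{-1}\sum_i(Z_{ij}+R_{ij})^2$, where, again with $a_k=e^{-\lambda_k/n}$,
\begin{align*}
R_{ij}:=\frac{n^{\alpha'/2}}{\sigma\sqrt K}\sum_k(\tilde\xi_k-\xi_k)(1-a_k)a_k^{i-1}\phi_k(y_j).
\end{align*}
Inequality \eqref{reg} gives
\begin{align*}
\E[R_{ij}^2]\leq Cn^{\alpha'}\sum_k\lambda_k^{-1-\alpha}(1-a_k)^2a_k^{2(i-1)}\phi_k(y_j)^2.
\end{align*}
This has two consequences. First, $\E[R_{ij}^2]\leq C\E[Z_{ij}^2]\leq C$. Second, $\sum_ii\,\E[R_{ij}^2]\leq Cn^{\alpha'}$, because $\sum_{i\geq1}ia^{2(i-1)}=(1-a^2)^{-2}\leq(1-a)^{-2}$ and $\sum_k\lambda_k^{-1-\alpha}<\infty$. Two applications of the Cauchy--Schwarz inequality now yield
\begin{align*}
\E\Big[\Big|V_{n,j}-\frac{|Z_j|^2}n\Big|\Big]\leq\frac1n\sum_{i=1}^n\E\big[|R_{ij}||2Z_{ij}+R_{ij}|\big]\leq\frac Cn\sum_{i=1}^n\E[R_{ij}^2]^{1/2}\leq\frac Cn\Big(n^{\alpha'}\sum_{i=1}^n\frac1i\Big)^{1/2}.
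\end{align*}
This is $o((nm)^{-1/2})$, since $m\log n=o(n^{1-\alpha'})$ by Assumption \ref{A1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By Lemma \ref{L3},
\begin{align*}
\sqrt{nm}\,\Big(\frac{\hat\sigma^2}{\sigma^2}-1-\bar b_nn^{\alpha'-1}\Big)=\sqrt{\frac nm}\sum_{j=1}^m(V_{n,j}-\beta_{n,j})
\end{align*}
differs from the centred variable $\sqrt{n/m}\sum_j\zeta_{n,j}$ by a term that tends to zero in $L^1(\Pp)$. That variable converges in law to $\mathcal N(0,\Upsilon_{\alpha'})$, by Lemma \ref{L2} with $M_j=I$ and by \eqref{toeplitz}. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
A deterministic shift preserves a limit law if and only if it tends to zero. This gives the criterion, and \eqref{small} is sufficient because $b$ is bounded. Now let $\mu\geq0$. For $y=z$, the $l$-th factor in \eqref{images} is a series of squared sines with positive coefficients, so it is non-negative. It equals
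\begin{align*}
g_s(0)+\sum_{i\geq1}\big(2g_s(2i)-g_s(2i-2y_l)-g_s(2i-2+2y_l)\big),
\end{align*}
which is at most $g_s(0)$, since $g_s$ decreases on $[0,\infty)$. Thus $p_s(y,y)\leq q_s$ for all $s$. By exponential decay, $p_s(y,y)\leq q_s/2$ for all large $s$, uniformly in $y$. Hence $\sup_yb(y)<0$, and the criterion reduces to \eqref{small}.
\end{proof}

\subsection{Proofs of Section \ref{sec4}}
Both proofs rest on the linearization
\begin{align}\label{log}
\sum_{j=1}^m\Big|\log\frac{V_{n,j}}{\beta_{n,j}}-\zeta_{n,j}\Big|=o_\Pp\big(\sqrt{m/n}\big).
\end{align}
To see this, put $S:=\sum_j|V_{n,j}-\beta_{n,j}|$. Lemmas \ref{L2} and \ref{L3} give $S=\Oo_\Pp(m/\sqrt n)=o_\Pp(1)$. On the event $\{S\leq1/4\}$, the mean value theorem shows that
\begin{align*}
\sum_{j=1}^m\Big|\log\frac{V_{n,j}}{\beta_{n,j}}-(V_{n,j}-\beta_{n,j})\Big|\leq CS\big(S+n^{\alpha'-1}\big)=\sqrt{m/n}\;\Oo_\Pp\Big(\sqrt{m^3/n}+\sqrt m\,n^{\alpha'-1}\Big).
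\end{align*}
Assumption \ref{A1} and Lemma \ref{L3} now imply \eqref{log}.

\begin{proof}[Proof of Proposition \ref{P3}]
Fix $u\in\R^{d+1}$ and set $\omega:=D(m^{-1}D^\top D)^{-1}u\in\R^m$. By Assumption \ref{A3}, the entries $\omega_j$ are uniformly bounded and $|\omega|^2/m\to(1-2\delta)u^\top\Sigma^{-1}u$. From \eqref{linear} and \eqref{log},
\begin{align*}
\sqrt{nm}\,u^\top(\hat\Psi-\psi_n-\Psi)=\sqrt{\frac nm}\sum_{j=1}^m\omega_j\log\frac{V_{n,j}}{\beta_{n,j}}=\sqrt{\frac nm}\sum_{j=1}^m\omega_j\zeta_{n,j}+o_\Pp(1).
\end{align*}
The CLT follows from Lemma \ref{L2} with $M_j=\omega_jI$, from \eqref{toeplitz}, and from the Cram\'er--Wold device.

We have $\psi_n=\Oo(n^{\alpha'-1})$. For $\mu\geq0$ this order is exact. Indeed, the first normal equation says that $\psi_n$ has scalar product $m^{-1}\sum_j\log\beta_{n,j}$ with the average row of $D$, and $\sup_yb(y)<0$. This proves the last assertion.
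\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Let $Z_j\in\R^{2n}$ now belong to the fine grid. The corresponding vector for the coarse grid is $PZ_j$, where $(Px)_i:=2^{-\alpha'/2}(x_{2i-1}+x_{2i})$. Put $L:=2P^\top P-I$, so that $\nor L\leq3$. Since $2\RV_n(y_j)/\RV_{2n}(y_j)=2^{\alpha'}V_{n,j}/V_{2n,j}$, applying \eqref{log} on both grids gives
\begin{align*}
(\log2)\sqrt{2nm}\,(\hat\alpha'-\varepsilon_n-\alpha')=\frac1{\sqrt{2nm}}\sum_{j=1}^m\big(Z_j^\top LZ_j-\E[Z_j^\top LZ_j]\big)+o_\Pp(1).
\end{align*}
We use Lemma \ref{L2} with $2n$ in place of $n$ and $M_j=L$. Self-similarity of fractional Brownian motion gives $PT_{2n}P^\top=T_n$. As in \eqref{toeplitz},
\begin{align*}
\frac1n\nor{PT_{2n}}_F^2\longrightarrow2^{-\alpha'}\sum_{\ell\in\Z}(r_\ell+r_{\ell+1})^2=2^{-\alpha'}(\Upsilon_{\alpha'}+\Lambda_{\alpha'}).
\end{align*}
Therefore
\begin{align*}
\frac1n\tr\big((LT_{2n})^2\big)=\frac1n\Big(4\nor{T_n}_F^2-4\nor{PT_{2n}}_F^2+\nor{T_{2n}}_F^2\Big)\longrightarrow3\Upsilon_{\alpha'}-2^{2-\alpha'}(\Upsilon_{\alpha'}+\Lambda_{\alpha'}),
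\end{align*}
which proves the CLT. The last assertion follows from $\varepsilon_n\log2=(1-2^{\alpha'-1})\bar b_nn^{\alpha'-1}+\Oo(n^{2\alpha'-2})$ and Corollary \ref{C1}.
\end{proof}

\end{document}
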